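\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\dv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal $W^{1,p}$ Estimates for Dirichlet Problems\\ in Arbitrarily Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove $W^{1,p}$ estimates for Laplace's equation with the Dirichlet condition outside an arbitrary union of $C^1$ holes in $\R^d$. The holes may cluster, overlap and differ in size. The bounding constants depend only on $d$, $p$, the size of the smallest hole and the Poincar\'e constant of the domain. They are optimal for all $d\ge2$ and $1<p<\infty$, and periodic arrays are the worst case. For $d\ge3$ we also find the exact order of the $W^{1,p}$ constant for every dilute configuration of holes. This settles the case $p=d$ left open by Righi and Shen.

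\medskip
\noindent{\it MR (2020) Subject Classification}: 35B27; 35J25; 31B15.
\end{abstract}

\section{Introduction}

Let $\omega\subset\R^d$, $d\ge2$, be an open set obtained by removing many small holes from a domain. We consider the Dirichlet problem
\begin{equation}\label{DP}
-\Delta u=F+\dv(f)\quad\text{in }\omega,\qquad u=0\quad\text{on }\partial\omega,
\end{equation}
and the smallest constants $A_p,B_p,C_p,D_p$ for which
\begin{equation}\label{ABCD}
\|\nabla u\|_p\le A_p\|f\|_p+B_p\|F\|_p,\qquad \|u\|_p\le C_p\|f\|_p+D_p\|F\|_p .
\end{equation}
Functions on $\omega$ are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. Shen and Wallace \cite{SW} found the order of these constants for a periodic array of identical holes. We show that their upper bounds need no assumption on the arrangement of the holes.

Two lengths enter the result. The first is the Poincar\'e constant $\sigma$, the smallest number such that
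\[
\|u\|_2\le\sigma\|\nabla u\|_2\qquad\text{for all }u\in H^1_0(\omega).
\]
The second measures the holes. Fix $1<p<\infty$, and let $p'=p/(p-1)$ and $\kappa=(8d\max(p,p'))^{-1}$. We say that $\omega$ satisfies the \emph{cone condition at scale $\delta$} if for each $z\in\partial\omega$ there is a unit vector $e_z$ with
\begin{equation}\label{cone}
e_z\cdot(x-z)\ge-\kappa|x-z|\qquad\text{for all }x\in\omega\cap B(z,\delta).
\end{equation}
The exterior of a $C^1$ hole of size $r$ satisfies this at scale $cr$, where $c$ depends on $d$, $p$ and the shape of the hole. If the sets $\R^d\setminus T_j$, with $T_j$ closed, satisfy the condition at scale $\delta$, then so does $\R^d\setminus\overline{\bigcup_jT_j}$, as one sees by taking limits of the vectors $e_z$. For example, the complement of $\omega$ may be the closure of any union of balls of radii at least $\delta/(2\kappa)$.

For $p\ne2$ and $t\ge0$, let $a=|1-\frac2p|$ and
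\[
\Lambda_p(t)=\begin{cases}(2+t)^{a}&\text{if }d\ge3,\\ (2+t)^{a}\,[\ln(2+t)]^{-\frac{1+a}{2}}&\text{if }d=2.\end{cases}
\]

\begin{thm}\label{main-1}
Let $d\ge2$, $1<p<\infty$ and $p\neq2$. Let $\omega\subset\R^d$ be an open set with $\sigma<\infty$ that satisfies the cone condition at scale $\delta$. For $F\in L^p(\omega)$ and $f\in L^p(\omega;\R^d)$, the problem \eqref{DP} has exactly one solution in $W^{1,p}_0(\omega)$. With $\Lambda=\Lambda_p(\sigma/\delta)$, it satisfies
\begin{align}
\|\nabla u\|_p&\le C\Lambda\big(\|f\|_p+\sigma\|F\|_p\big),&\|u\|_p&\le C\sigma\big(\|f\|_p+\sigma\|F\|_p\big)&&\text{if }p>2,\label{e-1}\\
\|\nabla u\|_p&\le C\big(\Lambda\|f\|_p+\sigma\|F\|_p\big),&\|u\|_p&\le C\sigma\big(\Lambda\|f\|_p+\sigma\|F\|_p\big)&&\text{if }p<2,\label{e-2}
\end{align}
where $C$ depends only on $d$ and $p$. The dependence on $\sigma$ and $\delta$ is sharp.
\end{thm}

The case $p=2$ is the energy estimate. To compare with \cite{SW}, let $\e,\eta\in(0,1]$. Suppose only that the cone condition holds at scale $\delta=c_0\e\eta$ and that $\dist(x,\partial\omega)\le\e/c_0$ in $\omega$. Then every point of $\omega$ is within $C\e$ of a ball of radius $c\e\eta$ in the complement. The Poincar\'e inequality in \cite[Lemma 2.1]{S} gives $\sigma\le C\sigma_\e$, where $\sigma_\e=\e\eta^{1-d/2}$ for $d\ge3$ and $\sigma_\e=\e|\ln(\eta/2)|^{1/2}$ for $d=2$. Moreover,
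\[
\Lambda_p(\sigma_\e/\delta)\approx\begin{cases}\eta^{-d|\frac12-\frac1p|}&\text{if }d\ge3,\\ \eta^{-2|\frac12-\frac1p|}|\ln(\eta/2)|^{-\frac12}&\text{if }d=2.\end{cases}
\]
With these values \eqref{e-1}--\eqref{e-2} become the estimates of \cite[Theorems 1.1 and 1.2]{SW}. Shen \cite{S} proved matching lower bounds for periodic arrays, so periodic arrays are extremal in Theorem \ref{main-1}.

A particular domain may have much smaller constants. Our second result finds the order of $A_p=A_{p'}$ for each dilute configuration. Let $d\ge3$, let $\Omega\subset\R^d$ be open (possibly $\R^d$), and let $\omega=\Omega\setminus\bigcup_kT_k$ have $\sigma<\infty$. We assume that, for some $c_0\in(0,1)$:
\begin{itemize}
\item[(H1)] $T_k$ is closed, $B(x_k,c_0r_k)\subset T_k\subset\overline{B(x_k,r_k)}$ and $\inf_kr_k>0$. The balls $E_k=B(x_k,2r_k)$ are pairwise disjoint and lie in $\Omega$.
\item[(H2)] The sets $\R^d\setminus T_k$ and $\Omega$ satisfy the cone condition at scales $c_0r_k$ and $c_0\sigma$, respectively.
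\item[(H3)] The function $W=\sum_kr_k^{-1}1_{E_k}$ satisfies $\displaystyle\sup_x\int_{B(x,\sigma)}\frac{W(y)^2}{|x-y|^{d-2}}\,dy\le M_0$.
\end{itemize}
The constant $M_0$ need not be small. Define
\begin{equation}\label{K}
K_p=\sup\big\{\|W\varphi\|_p:\ \varphi\in C_0^\infty(\Omega),\ \operatorname{diam}(\operatorname{supp}\varphi)\le\sigma,\ \|\nabla\varphi\|_p\le1\big\}.
\end{equation}

\begin{thm}\label{main-2}
Let $d\ge3$ and $2<p<\infty$, and assume {\rm(H1)--(H3)}. Then
\[
c(1+K_p)\le A_p\le C(1+K_p),
\]
where $c,C>0$ depend only on $d$, $p$, $c_0$ and $M_0$.
\end{thm}

Thus the $W^{1,p}$ estimate is equivalent to a trace inequality of the type studied in \cite{Mazya}. For instance, if $\Omega=\R^d$ and $p>d$, Morrey's inequality and a bump function give $K_p^p\approx\sup_x\sum_{|x_k-x|\le\sigma}(\sigma/r_k)^{p-d}$. Hypothesis (H3) cannot be omitted. Indeed, if the holes are the balls of radius $1/4$ centered at the points of $\mathbb Z^d\setminus B(0,R)$, then $\sigma\approx R$ and $K_p\ge cR$, while $A_p\le CR^{1-2/p}$ by Theorem \ref{main-1}. For $d=2$, and for configurations that violate (H1)--(H3), we prove only the upper bounds of Theorem \ref{main-1}.

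The third result concerns the domains of Righi and Shen \cite{RS}. Let $\Omega$ be a bounded $C^1$ domain, $Q=(-1/2,1/2)^d$ and $0<\eta<1/2$. From each cell $\e(z+Q)\subset\Omega$, $z\in\mathbb Z^d$, remove one hole $\e(z+y_z+\eta\overline{Y_z})$. Here $y_z\in\frac12Q$, and the domains $Y_z$ are uniformly $C^1$ with $B(0,c_0)\subset Y_z\subset B(0,1/8)$. Call the resulting set $\Omega_{\e,\eta}$.

\begin{thm}\label{main-3}
Let $d\ge3$, $2<p<\infty$, $0<\e\le\e_0$ and $\omega=\Omega_{\e,\eta}$. Put $s=\min(\sigma_\e,1)$ and $\gamma=s\e^{-1}\eta^{\frac dp-1}$. Then
\[
A_p\approx\begin{cases}1+\gamma&\text{if }p\ne d,\\ \gamma+|\ln\eta|^{1-\frac1d}&\text{if }p=d,\end{cases}\qquad\qquad B_p\approx s(1+\gamma).
\]
The number $\e_0>0$ and the implicit constants depend only on $d$, $p$, $\Omega$, $c_0$ and the $C^1$ character of the $Y_z$.
\end{thm}

The study of \eqref{ABCD} began with Masmoudi \cite{Masmoudi} for $\eta=1$, and Lu \cite{Lu} treated a single small hole for $p\neq d,d'$. Shen \cite{S} allowed non-identical holes centered on a lattice, with a loss of an arbitrarily small power of $\eta$. This loss was removed in \cite{SW} for periodic arrays, and in \cite{RS}, the closest earlier work, for $\Omega_{\e,\eta}$. In \cite{S,SW,RS} the holes have comparable sizes and are separated, with one in each cell. Homogenization without such assumptions is studied by Sato \cite{Sato}.

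The upper bounds in Theorem \ref{main-3} are due to \cite{RS}, except for $B_d$ when $\sigma_\e\ge1$. Lower bounds are proved there for periodic arrays. For $\sigma_\e\ge1$ it is shown in \cite{RS} that $A_d$ and $B_d$ are at most $C(\e^{-1}+|\ln\eta|^{1-1/d})$, and the sharpness of this bound is left open. By Theorem \ref{main-3} it is sharp for $A_d$, whereas $B_d\approx\e^{-1}$.

The proof of Theorem \ref{main-1} uses neither correctors nor a large-scale Lipschitz estimate. Suppose that $w\in H_0^1(\omega)$ solves $-\Delta w+w=F\ge0$. Its zero extension solves $-\Delta w+w=F-\nu$ in $\R^d$, where $\nu$ is a positive measure, the balayage of $F$ onto the holes. Since $w\ge0$, the potential of $\nu$ is at most that of $F$. This inequality alone controls $\nu(B(\cdot,r))$ in $L^p$ for every $r$, in any open set, and it produces the logarithm in dimension two. A barrier handles the scales below $\delta$. Data in divergence form are reached by summing resolvents over the dyadic scales between $\delta$ and $\sigma$. Theorem \ref{main-2} rests on a pointwise bound for $u$ by a Riesz potential and on a lower bound for the harmonic function that vanishes on the holes.

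Sections \ref{sec-small} and \ref{sec-large} contain the estimates below and above the scale $\delta$. The two inequalities of Theorem \ref{main-2} are obtained in Sections \ref{sec-up} and \ref{sec-low}. The main theorems are proved in Section \ref{sec-proofs}.

\section{Small-scale estimates}\label{sec-small}

In Sections \ref{sec-small}--\ref{sec-low} we take $2<p<\infty$, and the data $F,f$ belong to $L^2\cap L^p$. The aim of this section is the following estimate.

\begin{thm}\label{thm-small}
Let $\omega$ satisfy the cone condition at scale $\delta$, and let $u\in H_0^1(\omega)\cap L^p$ solve \eqref{DP}. Then $u\in W_0^{1,p}(\omega)$ and
\begin{equation}\label{small}
\|\nabla u\|_p\le C\big(\|f\|_p+\delta\|F\|_p+\delta^{-1}\|u\|_p\big),
\end{equation}
where $C$ depends only on $d$ and $p$.
\end{thm}

For $n\ge1$ let
\[
\Theta(t)=\int_0^t\min(|r|,n)^{p-2}\,dr,\qquad\Xi(t)=\int_0^tr\min(|r|,n)^{p-2}\,dr.
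\]
Both $t\Theta(t)$ and $\Xi(t)$ lie between $p^{-1}t^2\min(|t|,n)^{p-2}$ and $t^2\min(|t|,n)^{p-2}$. The first lemma is Moser's test function argument, as used in \cite[Section 3]{S}.

\begin{lemma}\label{lem-Lp}
Let $\omega$ be any open set, $\lambda\ge0$ and $\ell=\min(\sigma,\lambda^{-1/2})<\infty$. If $u\in H_0^1(\omega)$ solves $-\Delta u+\lambda u=F+\dv(f)$ in $\omega$, then $\|u\|_p\le C\ell(\|f\|_p+\ell\|F\|_p)$.
\end{lemma}

\begin{proof}
Let $v=\min(|u|,n)$ and $I=\int u^2v^{p-2}<\infty$. Testing with $\Theta(u)$ gives
\[
\int v^{p-2}|\nabla u|^2+\frac\lambda pI\le\int\big(|F||u|+|f||\nabla u|\big)v^{p-2}.
\]
The function $uv^{(p-2)/2}$ is in $H_0^1(\omega)$, and its gradient is at most $\frac p2v^{(p-2)/2}|\nabla u|$. Hence the left side is at least $c\ell^{-2}I$. By Cauchy's and H\"older's inequalities and $\int v^p\le I$,
\[
I\le C\ell^2\int(|f|+\ell|F|)^2v^{p-2}\le C\ell^2(\|f\|_p+\ell\|F\|_p)^2I^{1-2/p}.
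\]
Now let $n\to\infty$.
\end{proof}

The next lemma uses a strong barrier in the sense of Ancona \cite{Ancona}. A general $L^p$ theory built on superharmonic functions, which covers exterior cone conditions, is given by Seo \cite{Seo}. We include a direct proof of the estimate we need.

\begin{lemma}\label{lem-Hardy}
Let $\Omega$ satisfy the cone condition at scale $\delta$, and let $\rho(x)=\min(\delta,\dist(x,\R^d\setminus\Omega))$. If $\omega\subset\Omega$ is open and $u\in H_0^1(\omega)\cap L^p$ solves \eqref{DP}, then
\[
\|u/\rho\|_p\le C\big(\|f\|_p+\delta\|F\|_p+\delta^{-1}\|u\|_p\big).
\]
\end{lemma}

\begin{proof}
Rescale so that $\delta=1$. Let $\alpha=\frac{p-2}{p-1}$ and $0<\tau<1$. For $z\in\partial\Omega$ put
\[
\psi_z(x)=e_z\cdot y+2\kappa|y|,\qquad y=x-z+\tau e_z.
\]
By \eqref{cone}, in $\Omega\cap B(z,1)$ we have $\kappa(|x-z|+\tau)\le\psi_z\le2(|x-z|+\tau)$. In that set we also have $1-2\kappa\le|\nabla\psi_z|\le2$ and $\psi_z\Delta\psi_z\le2\kappa(1+2\kappa)(d-1)$. Since $\kappa=1/(8dp)$, it follows that
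\[
-\Delta\psi_z^\alpha=\alpha\psi_z^{\alpha-2}\Big(\frac{|\nabla\psi_z|^2}{p-1}-\psi_z\Delta\psi_z\Big)\ge\frac{\alpha}{2p}\,\psi_z^{\alpha-2}.
\]
For $x\in\Omega$ define
\[
\psi(x)=\min\big\{\kappa/2,\ \inf\{\psi_z(x):z\in\partial\Omega,\ |z-x|<1\}\big\},\qquad h=\psi^\alpha .
\]
Then $\psi\approx\rho+\tau$. Points $z$ with $|z-x|\ge1/2$ do not affect the minimum, so locally $\psi$ is the infimum of a fixed equi-Lipschitz family. In particular $h$, $1/h$ and $\nabla h$ are bounded.

Each $g=\psi_z^\alpha$, and also the constant $g=(\kappa/2)^\alpha$, satisfies
\[
-\Delta g\ge\frac\alpha{2p}\big(g^{1-2/\alpha}-(\kappa/2)^{\alpha-2}\big).
\]
This inequality passes to finite minima by Kato's inequality, and then to their decreasing limits. Therefore, with $m=\psi^{\alpha-2}=\psi^{-p/(p-1)}$,
\begin{equation}\label{super}
\int\nabla h\cdot\nabla\xi\ge\int(cm-C)\,\xi\qquad\text{for }0\le\xi\in W_0^{1,1}(\Omega).
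\end{equation}

Let $t=u/h\in H_0^1(\omega)$, $v=\min(|t|,n)$ and $I=\int mt^2v^{p-2}<\infty$. We have
\[
\nabla u\cdot\nabla\Theta(t)=hv^{p-2}|\nabla t|^2+\nabla h\cdot\nabla\Xi(t).
\]
Test \eqref{DP} with $\Theta(t)$ and \eqref{super} with $\Xi(t)$ to get
\[
\int hv^{p-2}|\nabla t|^2+cI\le C\int t^2v^{p-2}+\int\big(|F||t|+|f||\nabla t|\big)v^{p-2}.
\]
Where $m$ is large, the first integral on the right is absorbed by $cI$. Elsewhere $t^2v^{p-2}\le C|u|^p$. Since $m\ge1\ge h$ and $h^{-p/(p-2)}=m$, Cauchy's and H\"older's inequalities give
\[
I\le C\|u\|_p^p+C\int(|F|+|f|)^2\,\frac{v^{p-2}}h\le C\|u\|_p^p+C(\|F\|_p+\|f\|_p)^2I^{1-2/p}.
\]
Thus $I^{1/p}\le C(\|u\|_p+\|F\|_p+\|f\|_p)$. As $n\to\infty$, $I$ increases to $\int|u/\psi|^p$. Finally let $\tau\to0$.
\end{proof}

Since $\rho$ is $1$-Lipschitz, $\Omega$ has a Whitney cover
\begin{equation}\label{Whitney}
O_i=B(z_i,\ell_i),\qquad\ell_i=\rho(z_i)/8,
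\end{equation}
in which the balls $2O_i$ have bounded overlap. On $2O_i$ we have $\rho\approx\ell_i$.

\begin{proof}[\bf Proof of Theorem \ref{thm-small}]
Take $\Omega=\omega$. The interior $W^{1,p}$ estimate bounds $\|\nabla u\|_{L^p(O_i)}$ by the norm of $C(|f|+\delta|F|+|u|/\rho)$ in $L^p(2O_i)$. Summing $p$-th powers and using Lemma \ref{lem-Hardy} gives \eqref{small}. Since $u/\rho\in L^p$, cutting off near $\partial\omega$ and near infinity shows that $u\in W_0^{1,p}(\omega)$.
\end{proof}

\section{Large-scale estimates}\label{sec-large}

For $\ell>0$ and $g\in H^{-1}(\omega)$, let $\mathcal R_\ell g$ be the solution in $H_0^1(\omega)$ of $-\Delta w+\ell^{-2}w=g$. In this section $\sigma$ may be infinite.

\begin{thm}\label{thm-large}
Let $\omega$ satisfy the cone condition at scale $\delta$, and let $\ell\ge\delta$. Then
\[
\|\nabla\mathcal R_\ell F\|_p\le C\ell\,\Lambda_p(\ell/\delta)\|F\|_p,
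\]
where $C$ depends only on $d$ and $p$.
\end{thm}

Let $G$ be the fundamental solution of $-\Delta+1$ in $\R^d$. It is positive and radially decreasing, $\int G=1$, and $|\nabla G(x)|\le C|x|^{1-d}e^{-|x|/2}$. For $0<r\le2$ we have $G(2r)\ge cr^{2-d}$ if $d\ge3$, and $G(2r)\ge c\ln(2+1/r)$ if $d=2$. Since $1/p'=(1+a)/2$, in both cases
\begin{equation}\label{G-L}
r^{1-d+d/p}\,G(2r)^{-1/p'}\le C\Lambda_p(1/r)\qquad\text{for }0<r\le2.
\end{equation}
We also note that $\Lambda_p\ge c$, that $\Lambda_p(2t)\approx\Lambda_p(t)$, and that, because $a>0$,
\begin{equation}\label{geom}
\sum_{j\ge0:\ 2^{-j}t\ge1/2}\Lambda_p(2^{-j}t)\le C\Lambda_p(t).
\end{equation}

The next lemma is the main step. Like the one after it, it makes no assumption on $\omega$.

\begin{lemma}\label{lem-bal}
Let $\omega$ be any open set, $0\le F\in C_0^\infty(\R^d)$ and $w=\mathcal R_1F$. There is a positive measure $\nu$ such that $w=G*F-G*\nu$ and, for all $r>0$,
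\begin{equation}\label{bal}
\|\nu(B(\cdot,r))\|_p\le Cr^{d/p}\,G(2r)^{-1/p'}\|F\|_p .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0$. By the maximum principle, $w\ge0$. For $0\le\varphi\in C_0^\infty(\R^d)$, test the equation with $\varphi\min(w/\tau,1)$, drop the nonnegative term containing $|\nabla w|^2$, and let $\tau\to0$. This gives $\int(\nabla w\cdot\nabla\varphi+w\varphi)\le\int F\varphi$. So $\nu=F+\Delta w-w$ is a positive measure in $H^{-1}(\R^d)$, and $w=U-G*\nu$ with $U=G*F$. Since $w\ge0$, $U$ is continuous and $G*\nu$ is lower semicontinuous, we have
\begin{equation}\label{dom}
G*\nu\le U\qquad\text{everywhere}.
\end{equation}

The function $U$ is smooth, positive and decays at infinity, and
\[
(1-\Delta)U^{p-1}=(p-1)U^{p-2}F-(p-2)U^{p-1}-(p-1)(p-2)U^{p-3}|\nabla U|^2\le(p-1)U^{p-2}F.
\]
Hence $U^{p-1}\le(p-1)\,G*(U^{p-2}F)$, a known iteration inequality for potentials (cf.\ \cite{GV}). By Fubini's theorem and \eqref{dom},
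\begin{equation}\label{mom}
\int U^{p-1}d\nu\le(p-1)\int U^{p-2}F\,(G*\nu)\,dx\le(p-1)\int U^{p-1}F\,dx\le(p-1)\|F\|_p^p.
\end{equation}
Also by \eqref{dom}, $G(2r)\,\nu(B(y,2r))\le U(y)$ for every $y$. Consequently,
\[
\int\nu(B(x,r))^p\,dx\le Cr^d\int\nu(B(y,2r))^{p-1}d\nu(y)\le Cr^dG(2r)^{1-p}\int U^{p-1}d\nu .
\]
Together with \eqref{mom}, this is \eqref{bal}.
\end{proof}

Write $S_r(g)(x)=\fint_{B(x,r)}|g|$. We now decompose a potential dyadically, as in Wolff's inequality \cite{HW}.

\begin{lemma}\label{lem-S}
For any open set $\omega$ and $0<r\le2$, we have $\|S_r(\nabla\mathcal R_1F)\|_p\le C\Lambda_p(1/r)\|F\|_p$.
\end{lemma}

\begin{proof}
By splitting $F$ into positive and negative parts and approximating, we may assume $0\le F\in C_0^\infty(\R^d)$. Then $|\nabla\mathcal R_1F|\le|\nabla G|*F+|\nabla G|*\nu$. The first term has $L^p$ norm at most $C\|F\|_p$. For the second, put $t_j=2^jr$ and note that
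\[
S_r(\nabla G)(x)\le C(r+|x|)^{1-d}e^{-|x|/2}\le C\sum_{j\ge0}t_j^{1-d}e^{-t_j/4}\,1_{B(0,t_j)}(x).
\]
Therefore
\[
\|S_r(|\nabla G|*\nu)\|_p\le C\sum_{j\ge0}t_j^{1-d}e^{-t_j/4}\,\|\nu(B(\cdot,t_j))\|_p .
\]
By \eqref{bal}, \eqref{G-L} and \eqref{geom}, the terms with $t_j\le2$ add up to at most $C\Lambda_p(1/r)\|F\|_p$. If $t_j>2$, a covering by unit balls gives $\|\nu(B(\cdot,t_j))\|_p\le Ct_j^d\|F\|_p$. So these terms add up to at most $C\|F\|_p$.
\end{proof}

\begin{lemma}\label{lem-up}
Let $\omega$ satisfy the cone condition at scale $\delta$. If $w\in H_0^1(\omega)\cap L^p$ and $-\Delta w=F$ in $\omega$, then $\|\nabla w\|_p\le C\|S_{2\delta}(\nabla w)\|_p+C\delta\|F\|_p$.
\end{lemma}

\begin{proof}
Rescale so that $\delta=1$. By Theorem \ref{thm-small}, $w\in W^{1,p}(\R^d)$. Let $w_\tau$ be the mollification of $w$ at scale $\tau<1$. Then $\|w-w_\tau\|_p\le\tau\|\nabla w\|_p$ and $|\nabla w_\tau|\le C_\tau S_2(\nabla w)$.

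Let $\rho=\min(1,\dist(\cdot,\R^d\setminus\omega))$ and $E=\{x\in\omega:\rho(x)<1\}$. For $x\in E$, \eqref{cone} shows that $w$ vanishes on a fixed fraction of $B(x,2)$. By Poincar\'e's inequality in $L^1$, we get $|w_\tau|\le C_\tau S_2(\nabla w)$ on $E$.

Put $\bar w=(2\rho-1)_+w_\tau\in H_0^1(\omega)$. Then
\[
\|\nabla\bar w\|_p+\|w-\bar w\|_p\le\tau\|\nabla w\|_p+C_\tau\|S_2(\nabla w)\|_p .
\]
Since $-\Delta(w-\bar w)=F+\dv(\nabla\bar w)$, Theorem \ref{thm-small} yields
\[
\|\nabla w\|_p\le C\|F\|_p+C\tau\|\nabla w\|_p+C_\tau\|S_2(\nabla w)\|_p .
\]
Choose $\tau$ so that $C\tau\le1/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-large}]
By rescaling, let $\ell=1$, so that $\delta\le1$. The function $w=\mathcal R_1F$ solves $-\Delta w=F-w$, and $\|w\|_p\le C\|F\|_p$ by Lemma \ref{lem-Lp}. Apply Lemma \ref{lem-up}, and then Lemma \ref{lem-S} with $r=2\delta$.
\end{proof}

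\section{Upper bounds for dilute holes}\label{sec-up}

In this section and the next, $d\ge3$ and (H1)--(H3) hold. Constants depend only on $d$, $p$, $c_0$ and $M_0$. Since $E_k\cap\omega$ contains a ball of radius $r_k/2$, we have $r_k\le C\sigma$. Fix $\zeta_k\in C_0^\infty(B(x_k,3r_k/2))$ with $0\le\zeta_k\le1$, $\zeta_k=1$ on $B(x_k,5r_k/4)$, and $r_k|\nabla\zeta_k|+r_k^2|\nabla^2\zeta_k|\le C$. Put $\zeta=1-\sum_k\zeta_k$. Let $\Gamma$ be the fundamental solution of $-\Delta$.

\begin{thm}\label{thm-up}
Let $u\in H_0^1(\omega)$ solve \eqref{DP}, and let $H=|f|+\sigma|F|$. Then
\begin{align}
\|\nabla u\|_p&\le C\big(\|H\|_p+\|Wu\|_p\big),\label{up-1}\\
\|Wu\|_p&\le CK_p\|H\|_p.\label{up-2}
\end{align}
\end{thm}

We use the Fefferman--Phong inequality in the form proved by Chiarenza and Frasca \cite{CF}. It states that if $1<q<d$, $1<b\le d/q$, $V\ge0$, and $t^q(\fint_{B(x,t)}V^b)^{1/b}\le N$ for all balls, then $\int V|v|^q\le CN\int|\nabla v|^q$ for all $v\in C_0^\infty(\R^d)$.

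\begin{lemma}\label{lem-FP}
Suppose that $g\ge0$ and $\int_{B(x,t)}g^2\le Nt^{d-2}$ for all balls. Then $\|\nabla\Gamma*(gh)\|_p\le CN^{1/2}\|h\|_p$ for every compactly supported $h\in L^p$.
\end{lemma}

\begin{proof}
Take $q=p'$, $V=g^q$ and $b=2/q$ above. This gives $\|gv\|_q\le CN^{1/2}\|\nabla v\|_q$. By a cut-off argument the inequality applies to $v=\dv(\Gamma*X)$ with $X\in C_0^\infty(\R^d;\R^d)$. Hence
\[
\Big|\int X\cdot\nabla\Gamma*(gh)\Big|=\Big|\int vgh\Big|\le CN^{1/2}\|\nabla v\|_q\|h\|_p\le CN^{1/2}\|X\|_q\|h\|_p ,
\]
where the last step is the Calder\'on--Zygmund estimate.
\end{proof}

The following pointwise bound is in the spirit of the potential estimates in \cite{KM}.

\begin{lemma}\label{lem-pt}
Let $u$ and $H$ be as in Theorem \ref{thm-up}, $0<R\le\sigma$ and $t_j=2^{-j}R$. At each Lebesgue point $x$ of $u$,
\[
|u(x)|\le C\Big(\fint_{B(x,R)}u^2\Big)^{1/2}+C\sum_{j\ge0}t_j\Big(\fint_{B(x,t_j)}H^2\Big)^{1/2}.
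\]
\end{lemma}

\begin{proof}
Let $b_{-1}=(\fint_{B(x,R)}u^2)^{1/2}$, and let $b_j$ be the $j$-th term of the sum. Let $v_{-1}=u$. For $j\ge0$, let $v_j\in H_0^1(\omega\cap B(x,t_j))$ solve $-\Delta v_j=F+\dv(f)$ in $\omega\cap B(x,t_j)$. The energy estimate gives $(\fint_{B(x,t_j)}v_j^2)^{1/2}\le Cb_j$.

The difference $v_{j-1}-v_j$ belongs to $H_0^1(\omega)$ and is harmonic in $\omega\cap B(x,t_j)$. So its absolute value is subharmonic in $B(x,t_j)$, and is at most $C(b_{j-1}+b_j)$ in $B(x,t_{j+1})$. Writing $u=v_n+\sum_{j=0}^n(v_{j-1}-v_j)$, we get $\fint_{B(x,t_{n+1})}|u|\le C\sum_{j\ge-1}b_j$. Let $n\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-up}]
Let $\rho=\min(c_0\sigma,\dist(\cdot,\R^d\setminus\Omega))$. Lemmas \ref{lem-Lp} and \ref{lem-Hardy} give
\begin{equation}\label{u-rho}
\|u/\rho\|_p\le C\|H\|_p .
\end{equation}
Take the cover \eqref{Whitney}, and $\theta_i\in C_0^\infty(2O_i)$ with $\theta_i=1$ on $O_i$ and $|\nabla^j\theta_i|\le C\ell_i^{-j}$ for $j\le2$. For any smooth $\xi$, we have in $\omega$
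\begin{equation}\label{cut}
-\Delta(\xi u)=\dv(\xi f-2u\nabla\xi)+\big(\xi F-f\cdot\nabla\xi+u\Delta\xi\big).
\end{equation}

First take $\xi=\zeta_k$. Theorem \ref{thm-small}, applied in $\R^d\setminus T_k$ at scale $c_0r_k$, gives
\[
\|\nabla(\zeta_ku)\|_p\le C\|H+W|u|\|_{L^p(E_k)}.
\]
Next take $\xi=\theta_i\zeta\in C_0^\infty(\omega)$, so that \eqref{cut} holds in $\R^d$. Put $g=(W+\ell_i^{-1})1_{2O_i}$. By (H3), $g$ satisfies the hypothesis of Lemma \ref{lem-FP} with $N\le C$. Since $|\nabla\xi|\le Cg$ and $|\Delta\xi|\le Cg^2$, the right side of \eqref{cut} has the form $\dv(\tilde f)+gh$ with $|\tilde f|+|h|\le C(H+g|u|)1_{2O_i}$. The Calder\'on--Zygmund estimate and Lemma \ref{lem-FP} yield
\[
\|\nabla(\zeta u)\|_{L^p(O_i)}\le C\|H+W|u|+|u|/\rho\|_{L^p(2O_i)}.
\]
Summing $p$-th powers over $k$ and $i$ and using \eqref{u-rho}, we obtain \eqref{up-1}.

To prove \eqref{up-2}, let $\mathcal M$ be the uncentered maximal operator and $g_i=(\mathcal M(H^21_{2O_i}))^{1/2}1_{2O_i}$. Since $p>2$, $\|g_i\|_p\le C\|H\|_{L^p(2O_i)}$. For $x\in O_i$ and $t\le\ell_i$,
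\[
t\Big(\fint_{B(x,t)}H^2\Big)^{1/2}\le C\int_{t/2<|x-y|<t}\frac{g_i(y)}{|x-y|^{d-1}}\,dy .
\]
So Lemma \ref{lem-pt} with $R=\ell_i$ shows that $|u|\le C\varphi_i$ a.e.\ in $O_i$, where
\[
\varphi_i=\theta_i\Big(|\cdot|^{1-d}*g_i+\Big(\fint_{2O_i}u^2\Big)^{1/2}\Big).
\]
By the boundedness of the Riesz transforms and Young's inequality, $\|\nabla\varphi_i\|_p\le C\|H+|u|/\rho\|_{L^p(2O_i)}$. Mollifications of $\varphi_i$ are admissible in \eqref{K} after normalization. Hence
\[
\|Wu\|_{L^p(O_i)}\le CK_p\|H+|u|/\rho\|_{L^p(2O_i)}.
\]
Sum $p$-th powers over $i$ and use \eqref{u-rho} again.
\end{proof}

\section{Lower bounds for dilute holes}\label{sec-low}

\begin{thm}\label{thm-low}
Suppose that $\|\nabla u\|_p\le A\|f\|_p$ whenever $f\in L^2\cap L^p$ and $u\in H_0^1(\omega)$ solves \eqref{DP} with $F=0$. Then $1+K_p\le CA$.
\end{thm}

As in \cite{S,RS}, we test with a corrector times a slowly varying function. Here the corrector is not built cell by cell, and the point is to bound it from below.

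Fix $\varphi\in C_0^\infty(\Omega)$ with $\operatorname{diam}(\operatorname{supp}\varphi)\le\sigma$. Let $J$ be the finite set of $k$ for which $E_k$ meets $\operatorname{supp}\varphi$. Let $1-\chi$ be the Newtonian capacitary potential of $\bigcup_{k\in J}T_k$. Thus $0\le\chi\le1$, and $\chi$ vanishes on these holes, is harmonic outside them, and tends to $1$ at infinity. Put $\Sigma_k=\{5r_k/4\le|x-x_k|\le3r_k/2\}$.

\begin{lemma}\label{lem-chi}
We have $\chi\ge c$ on $\Sigma_k$ for every $k\in J$.
\end{lemma}

\begin{proof}
The function $\chi$ is positive and harmonic in $\{r_k<|x-x_k|<2r_k\}$. Let $m_k=\min_{\Sigma_k}\chi$. By Harnack's inequality, $\chi+r_k|\nabla\chi|\le Cm_k$ on $\Sigma_k$. Define
\[
\tilde\chi=\chi+\sum_{k\in J}\zeta_k\,(m_k-\chi),\qquad V=\sum_{k\in J}r_k^{-2}1_{E_k}.
\]
Then $\tilde\chi$ is smooth and positive in $\R^d$, and harmonic outside the sets $\Sigma_k$. On $\Sigma_k$ we have $\tilde\chi\ge m_k$ and $|\Delta\tilde\chi|\le Cm_kr_k^{-2}$. Hence $\Delta\ln\tilde\chi\le\Delta\tilde\chi/\tilde\chi\le CV$.

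It follows that $\ln\tilde\chi+C\,\Gamma*V$ is superharmonic. It tends to $0$ at infinity, so it is nonnegative. Since $V\le W^2$ and $V$ is supported in a ball of radius $C\sigma$, (H3) gives $\Gamma*V\le CM_0$. Thus $m_k=\tilde\chi(x_k)\ge e^{-CM_0}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-low}]
Taking $f=-\nabla u$ with $u\in C_0^\infty(\omega)$ shows that $A\ge1$. Now let $u=\chi\varphi\in H_0^1(\omega)$. In $\omega$,
\[
-\Delta u=\dv(f),\qquad f=-\chi\nabla\varphi+\nabla\Gamma*(\nabla\chi\cdot\nabla\varphi),
\]
and $f\in L^2$ because $d\ge3$. Since $\chi$ is subharmonic and $0\le\chi\le1$, Caccioppoli's inequality gives $\int_{B(x,t)}|\nabla\chi|^2\le Ct^{d-2}$ for all balls. By Lemma \ref{lem-FP}, $\|f\|_p\le C\|\nabla\varphi\|_p$. Hence $\|\nabla u\|_p\le CA\|\nabla\varphi\|_p$.

Every $u\in W^{1,p}(\R^d)$ that vanishes on the holes satisfies
\begin{equation}\label{Wu}
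\|Wu\|_p\le C\|\nabla u\|_p,
\end{equation}
by Poincar\'e's inequality in each $E_k$. For $k\in J$, Poincar\'e's inequality and Lemma \ref{lem-chi} also give
\[
\|\varphi\|_{L^p(E_k)}\le C\|u\|_{L^p(\Sigma_k)}+Cr_k\|\nabla\varphi\|_{L^p(E_k)}.
\]
Therefore $\|W\varphi\|_p\le C\|Wu\|_p+C\|\nabla\varphi\|_p\le CA\|\nabla\varphi\|_p$.
\end{proof}

\section{Proofs of Theorems \ref{main-1}, \ref{main-2} and \ref{main-3}}\label{sec-proofs}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
The cone condition persists at smaller scales, so we may assume $\delta\le\sigma$. First let $p>2$ and $F,f\in L^2\cap L^p$, and let $u\in H_0^1(\omega)$ be the solution of \eqref{DP}. Lemma \ref{lem-Lp} gives the bound for $u$ in \eqref{e-1}, and $u\in W_0^{1,p}(\omega)$ by Theorem \ref{thm-small}.

Let $\ell_j=2^j\delta$, and choose $n\ge0$ with $\sigma\le\ell_n<2\sigma$. Put $u_j=\mathcal R_{\ell_j}(\dv f)$. By Lemma \ref{lem-Lp}, $\|u_j\|_p\le C\ell_j\|f\|_p$. Theorem \ref{thm-small} then gives $\|\nabla u_0\|_p\le C\|f\|_p$. Subtracting the equations, we find
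\[
u_j-u_{j-1}=3\ell_j^{-2}\,\mathcal R_{\ell_j}u_{j-1},\qquad u-u_n=\mathcal R_{\ell_n}(F+\ell_n^{-2}u).
\]
By Theorem \ref{thm-large},
\[
\|\nabla(u_j-u_{j-1})\|_p\le C\Lambda_p(2^j)\|f\|_p,\qquad\|\nabla(u-u_n)\|_p\le C\Lambda_p(2^n)\big(\|f\|_p+\sigma\|F\|_p\big).
\]
Summing with \eqref{geom} proves \eqref{e-1}.

Next let $p<2$, $F,f\in L^2\cap L^p$, and let $u\in H_0^1(\omega)$ be the solution. If $v\in H_0^1(\omega)$ is the solution with data $\tilde F,\tilde f\in C_0^\infty(\omega)$, then
\[
\int(u\tilde F-\nabla u\cdot\tilde f)=\int(vF-\nabla v\cdot f).
\]
Since $\kappa$ and $\Lambda_p$ are unchanged when $p$ is replaced by $p'$, the estimate \eqref{e-1} for $v$ gives \eqref{e-2}. Cutting off at infinity shows that $u\in W_0^{1,p}(\omega)$, because $H_0^1\subset W_0^{1,p}$ on bounded sets.

In both cases, existence for general $L^p$ data follows by density. For uniqueness, let $u\in W_0^{1,p}(\omega)$ be harmonic. Given $\tilde F\in C_0^\infty(\omega)$, let $v\in W_0^{1,p'}(\omega)$ solve $-\Delta v=\tilde F$. Then $\int u\tilde F=\int\nabla u\cdot\nabla v=0$, so $u=0$.

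Finally, sharpness follows from the lower bounds of \cite{S} for periodic arrays, restated in \cite[Section 1]{SW}. There $\sigma\approx\sigma_\e$ and $\delta\approx\e\eta$, and $\sigma/\delta$ takes every large value, up to a constant factor, as $\eta$ varies.
\end{proof}

\begin{remark}
The cone condition was used only through Theorem \ref{thm-small} and the bound $|B(z,\delta)\setminus\omega|\ge c\delta^d$ for $z\in\partial\omega$. Suppose instead that $\partial\omega$ is uniformly Lipschitz at scale $\delta$. Then \eqref{small} follows by localization from the $W^{1,p}$ estimate of Jerison and Kenig \cite{JK} for $2<p\le3$, and for $2<p\le4$ if $d=2$. So Theorem \ref{main-1} holds for these $p$ and their conjugates, with $C$ depending also on the Lipschitz character.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
The set $\omega$ satisfies the cone condition at scale $c_0\min(\sigma,\inf_kr_k)$, so Theorem \ref{main-1} applies. In particular, for data in $L^2\cap L^p$ the solutions in $H_0^1(\omega)$ and $W_0^{1,p}(\omega)$ coincide. Theorem \ref{thm-low} gives the lower bound. Theorem \ref{thm-up} and density give the upper bound, and also
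\begin{equation}\label{B-K}
B_p\le C\sigma(1+K_p).\qedhere
\end{equation}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-3}]
Let $x_k$ be the centers $\e(z+y_z)$ of the holes, and let $r_k=r=\e\eta/8$. Each $E_k$ lies in its own cell $Q_k$, at distance at least $\e/8$ from $\partial Q_k$. Note that $\e\le s$ and $\eta^{d-2}s^2\le\e^2$.

\emph{Step 1. The hypotheses.} By \cite[Lemma 2.2]{RS}, $\sigma\le Cs$. Conversely, let $\varphi$ be a bump function on a ball of radius $cs$ in $\Omega$, centered at a vertex of the grid. Then
\[
\int(\zeta\varphi)^2\ge cs^d,\qquad\int|\nabla(\zeta\varphi)|^2\le Cs^{d-2}+C(s/\e)^dr^{d-2}\le Cs^{d-2}.
\]
So $\sigma\approx s$. Conditions (H1) and (H2) now follow from the $C^1$ assumptions. In (H3), the holes within distance $C\e$ of $x$ contribute at most $C$. The others contribute at most $C\eta^{d-2}(\sigma/\e)^2\le C$.

\emph{Step 2. Upper bounds.} Average the inequality $|\varphi(x)-\fint_{Q_k}\varphi|\le C\int_{Q_k}|x-y|^{1-d}|\nabla\varphi(y)|\,dy$ over $x\in E_k$. With H\"older's inequality and Poincar\'e's inequality in $E_k$, this gives
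\[
r^{-1}\|\varphi\|_{L^p(E_k)}\le Cr^{-1}\eta^{d/p}\|\varphi\|_{L^p(Q_k)}+C(1+\Phi)\|\nabla\varphi\|_{L^p(Q_k)},
\]
where $\Phi=r^{d/p-1}\|(r+|\cdot|)^{1-d}\|_{L^{p'}(B(0,d\e))}$. We have $\Phi\le C$ if $p<d$, $\Phi\le C|\ln\eta|^{1-1/d}$ if $p=d$, and $\Phi\le C\eta^{d/p-1}\le C\gamma$ if $p>d$. The functions in \eqref{K} satisfy $\|\varphi\|_p\le C\sigma\|\nabla\varphi\|_p$. Hence $K_p\le C(1+\gamma+\Phi)$. By Theorem \ref{main-2} and \eqref{B-K}, this proves all the upper bounds except the one for $B_d$.

Let $p=d$ and $f=0$. By the maximum principle $|u|\le U$, where $U$ solves $-\Delta U+\sigma^{-2}U=|F|+\sigma^{-2}|u|$ in $\R^d$. By Lemma \ref{lem-Lp} and the $W^{2,d}$ estimate in $\R^d$,
\[
\|U\|_d+\sigma\|\nabla U\|_d+\sigma^2\|\nabla^2U\|_d\le C\sigma^2\|F\|_d .
\]
Since $\e\le C\sigma$, the embedding $W^{2,d}\subset L^\infty$ in each cell gives
\[
\|Wu\|_d^d\le C\sum_k\sup_{Q_k}U^d\le C\e^{-d}\sigma^{2d}\|F\|_d^d .
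\]
By \eqref{up-1}, $B_d\le Cs(1+\gamma)$.

\emph{Step 3. Lower bounds.} We have $B_2=\sigma$, and $B_{p'}\le C\sigma$ by \eqref{e-2}. By interpolation $B_2^2\le CB_pB_{p'}$, so $B_p\ge cs$.

Suppose that $p=d$ and $\eta$ is small. Let $R=c\e$ and
\[
\varphi=\min\{\ln(R/|x-x_k|),\,\ln(R/2r)\}_+ .
\]
Then $\|\nabla\varphi\|_d\approx|\ln\eta|^{1/d}$ and $\|W\varphi\|_d\ge c|\ln\eta|$. After mollifying $\varphi$, Theorem \ref{main-2} gives $A_d\ge c|\ln\eta|^{1-1/d}$. If $\eta\ge c$, this bound follows from $A_d\ge1$.

It remains to show that $A_p\ge c\gamma$ and $B_p\ge cs\gamma$. Fix a small $c_1>0$, then a large $L$, and take $\e_0<1/L$. If $s\le L\e$, then $\eta\ge c$ and $\gamma\le C$, so there is nothing to prove. Otherwise choose a ball $D=B(y,R)\subset\Omega$ with $R=c_1s\le\sigma/2$. Since $L$ is large, $\frac14D$ contains at least $c(R/\e)^d$ cells. A bump function on $D$ shows that $K_p\ge cRr^{-1}\eta^{d/p}\ge c\gamma$, so $A_p\ge c\gamma$.

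Now let $u\ge0$ solve \eqref{DP} with $F=1_D$ and $f=0$. Put $P(x)=\sum_k(r/|x-x_k|)^{d-2}$, the sum being over the holes that meet $D$. The function $w=R^2(1-P)-|x-y|^2$ satisfies $-\Delta w=2d$ in $D\cap\omega$, and $w\le0$ on $\partial(D\cap\omega)$. Hence $2d\,u\ge w$ in $D\cap\omega$. If $Q_k\subset\frac14D$ and $3r/2<|x-x_k|<2r$, then
\[
P(x)\le\tfrac23+C\eta^{d-2}(R/\e)^2\le\tfrac23+Cc_1^2\le\tfrac34,
\]
and therefore $u(x)\ge cR^2$. By \eqref{Wu},
\[
\|\nabla u\|_p\ge c\|Wu\|_p\ge cR^2r^{-1}\eta^{d/p}R^{d/p}\ge cs\gamma\,\|F\|_p .\qedhere
\]
\end{proof}

\end{document}
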